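\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\dem}{\noindent\textbf{Proof: }}
\newcommand{\findem}{\hfill$\square$\medskip}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\La}{\Lambda}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\Mov}{\operatorname{Mov}}
\newcommand{\merge}{\operatorname{merge}}
\newcommand{\spli}{\operatorname{split}}

\title{The structure of alternative tableaux in all Coxeter types}
\author{Claude}
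\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach an alternative tableau to each element of an arbitrary finite Coxeter group, which answers a question of Nadeau. Types $A$ and $C$ give back the ordinary and the symmetric alternative tableaux. Nadeau's decomposition into packed tableaux holds in every type, and our tableaux are characterized by their recursive structure together with the case of rank two. We count them by free rows and free columns, and describe those without free cells. Finally we extend Nadeau's bijection with permutations to all types, in such a way that up arrows correspond to descents.
\end{abstract}

\maketitle

\section*{Introduction}

Viennot's alternative tableaux \cite{Vien} describe the stationary distribution of the asymmetric exclusion process, and there are $(n+1)!$ of them in length $n$. Nadeau \cite[Theorem 2.14]{Nad} proved that a tableau with $i$ free rows and $j$ free columns splits uniquely into $i+j$ \emph{packed} tableaux. From this he derived many enumerative results, and a bijection $\Phi_N$ with permutations which agrees with one from \cite{CN}. He also observed that symmetric tableaux correspond to the type $B$ tableaux of Lam and Williams \cite{LW}. This led him to ask whether the elements of every finite Coxeter group have natural alternative tableaux \cite[Section 3.5]{Nad}.

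Type $B$ was studied further by Corteel and Kim \cite{CK}, and tableaux of type $D$ have been defined by a parity condition on those of type $B$ \cite{CP}. Recently Corteel, Kim, Mandelshtam and Nadeau \cite{CKMN} carried the decomposition over to rhombic tableaux, which is an extension in another direction. We know of no earlier definition that covers all finite Coxeter groups.
\medskip

Here we give such a definition and prove the decomposition theorem for it. Cells are positive roots, and \emph{a set $T$ of cells is a tableau if no cell is a linear combination of cells of $T$ lying strictly below it}. This applies to the noncrystallographic groups as well. Free rows, free columns, free cells and the directions of the arrows all have counterparts, which reduce exactly to the usual notions in type $A$.

Our tableaux turn out to be the no-broken-circuit (NBC) sets of the root system for a whole class of orders, and we use several ideas from the theory of such sets. Selig, Smith and Steingr\'imsson \cite[Theorem 7.3]{SSS} showed that the tree-like tableaux of one fixed shape are the NBC bases of a Ferrers graph. NBC bases of the classical root systems, ordered by height, serve to compute residues in \cite{BBCV}. The mechanism behind our decomposition is the active closure of Gioan and Las Vergnas \cite{GLV}, which exists for all ordered matroids. Our contribution at that point is to show that it specializes to Nadeau's theorem. Other debts are noted where they occur.
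\medskip

The paper is organized as follows. Section~\ref{sect:tab} defines the tableaux and identifies them in type $A$. Section~\ref{sect:struct} contains the two main structural results: Theorem~\ref{th:unique} shows that the definition is forced, and Theorem~\ref{th:decomp} is the decomposition. Section~\ref{sect:enum} gives a canonical bijection with the group and treats enumeration, symmetric tableaux and free cells. Section~\ref{sect:perm} extends $\Phi_N$ to all types.

\section{Tableaux}
\label{sect:tab}

\subsection{Roots and tableaux}

We refer to \cite{Hum} for root systems. Let $W$ be a finite Coxeter group of rank $n$, with root system $R$ spanning a Euclidean space $V$, and with simple roots $\Delta$. The elements of the positive system $R^+$ are called \emph{cells}. We write $\ga\leq\be$, and say that $\ga$ is \emph{below} $\be$, if $\be-\ga\in\cone(\Delta)$.

For $U\subseteq R$ put $\cl{U}=R\cap\Span U$. The sets $Q=\cl U$ are the \emph{parabolic subsystems}, and we say that $U$ \emph{spans} $Q$. Each $Q$ is a root system with positive system $Q^+=Q\cap R^+$. Its irreducible components are parabolic and mutually orthogonal.

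We choose the root lengths so that every irreducible parabolic subsystem $Q$ has a \emph{highest root} $\theta(Q)$, meaning that $\theta(Q)-\ga\in\cone(Q^+)$ for all $\ga\in Q$. For Weyl groups the usual lengths will do. In types $H_3$, $H_4$ and $I_2(2k+1)$ the roots of $Q$ form a single orbit, and the dominant one is highest. In type $I_2(2k)$ one makes one of the two orbits short enough. So the only choice is which orbit is long, as between $B_n$ and $C_n$. The root $\theta(Q)$ is dominant for $Q$ and involves all simple roots of $Q$.

\begin{defi}[Alternative tableau]
\label{def:tab}
An \emph{alternative tableau of type $R$}, or simply a tableau, is a set $T\subseteq R^+$ such that no cell $\ga$ belongs to $\Span\{\be\in T:\be<\ga\}$. The set of tableaux is denoted by $\mA(R)$.
\end{defi}

Subsets of tableaux are tableaux. Call a total order $\prec$ on $R^+$ \emph{admissible} if $\theta(Q)$ is the largest cell of $Q$ for every irreducible parabolic $Q$. Every linear extension of $\leq$ is admissible.

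\begin{lemma}
\label{lem:equiv}
Let $T\subseteq R^+$ and let $\prec$ be admissible. The following are equivalent:
\begin{enumerate}
\item $T$ is a tableau;
\item every $U\subseteq T$ such that $\cl U$ is irreducible contains $\theta(\cl U)$;
\item no cell $\ga$ belongs to $\Span\{\be\in T:\be\prec\ga\}$.
\end{enumerate}
\end{lemma}

\dem If $U$ violates (2), then $\ga=\theta(\cl U)$ violates (1) and (3). Conversely, let $\ga$ violate (1) or (3), and take a minimal set $U\subseteq T$ of smaller cells with $\ga\in\cl U$. Each component of $\cl U$ is spanned by the cells of $U$ that it contains, so $\cl U$ is irreducible by minimality. Its highest root is at least $\ga$ in both orders, hence is not in $U$.
\findem

By (3), tableaux are linearly independent: consider the largest cell in a dependency. By (2), the tableaux contained in a parabolic subsystem $Q$ are the tableaux of type $Q$.
\smallskip

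\noindent{\bf Example:} in type $I_2(m)$ the tableaux are the empty set, the $m$ single cells, and the $m-1$ pairs containing the highest root. There are $2m=|W|$ of them.

\subsection{Type $A$}

To avoid confusion we call the usual objects \emph{Viennot tableaux}. Such a tableau $A$ of length $n$ declares each of $1,\ldots,n$ to be a row or a column, and has a cell $(i,j)$ for each row $i$ and each column $j>i$. Some cells hold an arrow. A left arrow in $(i,j)$ points at the cells $(i,j')$ with $j'>j$, an up arrow points at the cells $(i',j)$ with $i'<i$, and no arrow may point at another. Rows without a left arrow, columns without an up arrow, and empty cells at which nothing points are called \emph{free}.

In type $A_n$ we write $(i,j)$ for the root $e_i-e_j$, where $0\leq i<j\leq n$, and we view sets of cells as graphs on $\{0,\ldots,n\}$. Put
\[
D(A)=\{\text{cells of $A$ holding an arrow}\}\cup\{(0,j): j\text{ is a free column of }A\}.
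\]

\begin{prop}
\label{prop:typeA}
The map $D$ is a bijection from Viennot tableaux of length $n$ to $\mA(A_n)$.
\end{prop}

\dem We first show that $T$ is a tableau if and only if
\begin{itemize}
\item[(a)] $T$ contains no pair $(i,j),(j,k)$, and
\item[(b)] $T$ contains no triple $(i,j),(i',j),(i,j')$ with $i'<i$ and $j'>j$.
\end{itemize}
Condition (2) of Lemma~\ref{lem:equiv} says that in each connected subgraph of $T$ the smallest and the largest vertex are adjacent. This implies (a) and (b). Conversely, assume (a) and (b), and take a path between these two vertices in the subgraph. By (a), any two consecutive edges are nested as intervals. If the path has several edges, then the first contains the second and the last contains the one before it. A shortest edge is then contained in both of its neighbors, contradicting (b).

In $D(A)$, the top cell of each column is its up arrow or lies in row $0$. Every other cell holds a left arrow, and so is leftmost in its row. Hence (a) and (b) hold. Conversely, let $T$ satisfy (a) and (b). A preimage must have as columns the larger ends of the edges of $T$. It must have an up arrow in the top cell of $T$ in each column, unless that cell is in row $0$, and left arrows in the remaining cells of the column. By (a) and (b) this filling is a Viennot tableau.
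\findem

Condition (b) is familiar from tree-like tableaux \cite{ABN}.

\section{The structure of alternative tableaux}
\label{sect:struct}

\subsection{Components and cutting}

\begin{prop}
\label{prop:cut}
Let $Q$ be a parabolic subsystem.
\begin{enumerate}
\item If $Q$ has components $Q_1,\ldots,Q_k$, the tableaux spanning $Q$ are the unions $T_1\cup\cdots\cup T_k$, where $T_i$ is any tableau spanning $Q_i$.
\item If $Q$ is irreducible, then $\theta(Q)$ can be added to any tableau contained in $Q$. Cutting off $\theta(Q)$ is a bijection from the tableaux spanning $Q$ to the tableaux spanning a parabolic subsystem of corank one in $Q$ that does not contain $\theta(Q)$.
\end{enumerate}
\end{prop}

\dem A subset of $Q$ that spans an irreducible subsystem lies in a single $Q_i$, so (1) follows from Lemma~\ref{lem:equiv}(2). The cell $\theta(Q)$ is strictly below no cell of $Q$, so adding it cannot violate Definition~\ref{def:tab}. It belongs to every tableau spanning $Q$. Since tableaux are independent, (2) follows.
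\findem

For instance, in type $D_4$ cutting leaves one of six subsystems $A_3$ or one of nine subsystems $A_1^3$, so that $6\cdot6+9=45$ tableaux span $R$. We now show that this recursion determines the tableaux once they are known in rank two.

\begin{thm}
\label{th:unique}
Let $\mT$ be a nonempty family of linearly independent sets of cells, closed under taking subsets. Suppose that:
\begin{enumerate}
\item whenever members of $\mT$ span the distinct components of a parabolic subsystem, their union is in $\mT$;
\item each irreducible parabolic $Q$ has a cell $\kappa(Q)$ that can be added to every member of $\mT$ contained in $Q$;
\item $\kappa(Q)=\theta(Q)$ when $Q$ has rank two.
\end{enumerate}
Then $\mT=\mA(R)$.
\end{thm}

\dem Single cells belong to $\mT$, by (2) in rank one. Let $\kappa=\kappa(Q)$, and let $Q'\subseteq Q$ be an irreducible parabolic subsystem of rank two containing $\kappa$. Then $\kappa=\theta(Q')$. Indeed, otherwise we could add both of them to a third cell of $Q'$ and obtain a dependent member of $\mT$.

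Any other cell of $Q$ that is not orthogonal to $\kappa$ spans such a $Q'$ with $\kappa$. Hence $\kappa$ is dominant for $Q$. As $\theta(Q)$ involves all simple roots of $Q$, we get $(\kappa,\theta(Q))>0$. If these two cells were distinct, both would be the highest root of the subsystem they span. So $\kappa=\theta(Q)$.

By independence, a member of $\mT$ spanning $Q$ must already contain $\kappa$. Thus $\mT\subseteq\mA(R)$ by Lemma~\ref{lem:equiv}. The other inclusion follows from Proposition~\ref{prop:cut}, by induction on the number of cells.
\findem

In type $A$ tableaux are defined by forbidden patterns of at most three cells. No bounded rule of this kind exists in type $D$.

\begin{prop}
For $n\geq5$ there is a set of $n$ cells of type $D_n$ that is not a tableau, although all its proper subsets are.
\end{prop}

\dem Write $D_I$ for the subsystem on the coordinates $I$. For $|I|\geq3$ its highest root is $e_a+e_b$, where $a,b$ are the two least elements of $I$. The set
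\[
N=\{e_1+e_4,\ e_4+e_5,\ \ldots,\ e_{n-1}+e_n,\ e_{n-1}-e_n\}
\]
is a tableau, by repeated cutting. The set $N\cup\{e_2+e_3,e_2-e_3\}$ spans $R$ and misses $e_1+e_2$, so it is not a tableau.

Removing one of $e_2\pm e_3$ leaves a tableau, by Proposition~\ref{prop:cut}(1). Removing a cell from $N$ breaks $N$ into a tableau of type $A$, possibly empty, and a tableau spanning $D_I$, where $I\subseteq\{4,\ldots,n\}$ and $|I|\neq1$. The latter forms with $e_2\pm e_3$ a tableau spanning $D_{I\cup\{2,3\}}$; for $I\neq\emptyset$ one sees this by cutting off $e_2+e_3$. Proposition~\ref{prop:cut}(1) then applies again.
\findem

\subsection{Free rows and free columns}

The pieces of the decomposition live on quotients of parabolic subsystems, so we need slightly more generality. A \emph{shape} $\La$ is a finite family of nonzero vectors, still called cells, with a total order $\prec$. Its tableaux are defined by condition (3) of Lemma~\ref{lem:equiv}. From now on $R^+$ is made into a shape by a fixed admissible order.

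\begin{defi}[Free rows and columns, packed tableaux]
A cell $\be$ is \emph{active} for the tableau $T$ if
\[
\be\notin\Span\big((T\setminus\{\be\})\cup\{\ga:\ga\succ\be\}\big).
\]
The active cells outside $T$ are its \emph{free rows}, and those in $T$ are its \emph{free columns}. We let $\mA_{i,j}(\La)$ be the set of tableaux with $frow(T)=i$ free rows and $fcol(T)=j$ free columns. The members of $\mA_{1,0}(\La)$ and $\mA_{0,1}(\La)$ are called \emph{packed}.
\end{defi}

The largest cell of $\La$ is always active. The next lemma is a form of the classical partition of NBC sets by internal activity \cite{Bj}.

\begin{lemma}
\label{lem:toggle}
Adding an active cell to a tableau, or removing one from it, gives a tableau with the same active cells. Moreover $frow(T)=\dim\Span\La-|T|$.
\end{lemma}

\dem Let $\be\notin T$ and $T'=T\cup\{\be\}$. The condition that $\be$ be active is the same for $T$ and $T'$; assume that it holds. Suppose that $T$ is a tableau but that some $\ga$ is a combination of smaller cells of $T'$. This combination involves $\be$, so $\be\in\Span(T\cup\{\ga\})$ with $\ga\succ\be$, a contradiction.

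Cells active for $T'$ are active for $T$. Suppose that $\de$ is active for $T$ and not for $T'$. Then $\de\succ\be$, and the relation showing that $\de$ is not active involves $\be$. Solving it for $\be$ again contradicts the activity of $\be$.

Finally, a tableau has no free row exactly when it spans $\Span\La$, since the largest cell outside its span would be one. So adding the free rows to $T$ gives a basis.
\findem

In type $A_n$ we use the order in which $(i,j)\succ(i',j')$ if $i<i'$, or if $i=i'$ and $j>j'$. The \emph{blocks} of a Viennot tableau $A$ are the vertex sets of the components of the graph formed by its arrows on $\{1,\ldots,n\}$.

\begin{lemma}
\label{lem:activeA}
The active cells of $D(A)$ are the cells $(0,\max K)$, where $K$ is a block of $A$. The tableaux $A$ and $D(A)$ have the same numbers of free rows and of free columns.
\end{lemma}

\dem Row $0$ spans $V$, so all active cells lie in it. If $(0,k)\in D(A)$ and $k\in K$, then $k=\max K$ by Lemma~\ref{lem:equiv}(2). So, for $j\in K$, the other edges of $D(A)$ and the edges $(0,k)$ with $k>j$ connect $j$ to $0$ exactly when $j\neq\max K$. This proves the first claim, and the claim on free columns. Since $D(A)$ has one cell for each column and one for each non free row of $A$, the number of free rows of $A$ is $n-|D(A)|$.
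\findem

\subsection{Decomposition of tableaux}

\begin{defi}[Partitions and the function $\merge$]
A \emph{partition} of the shape $\La$ into $m$ blocks is a chain
\[
0=F_0\subsetneq F_1\subsetneq\cdots\subsetneq F_m=\Span\La
\]
of subspaces spanned by cells, such that $F_k$ contains the largest cell $\ell_k$ outside $F_{k-1}$. Its $k$th \emph{block} is the shape $\La_k$ formed by the cells in $F_k\setminus F_{k-1}$, taken modulo $F_{k-1}$. Given a tableau on each block, $\merge$ returns their union.
\end{defi}

\begin{thm}
\label{th:decomp}
Let $\La$ be the shape $R^+$ of a finite Coxeter group, or any other shape. For all $i,j\geq0$, the function $\merge$ is a bijection between:
\begin{enumerate}
\item partitions of $\La$ into $i+j$ blocks with a packed tableau on each block, $i$ of them having a free row and $j$ a free column, and
\item tableaux in $\mA_{i,j}(\La)$.
\end{enumerate}
\end{thm}

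The inverse function $\spli$ is built from the active closure of \cite{GLV}. The case we need has a short proof, which we give in full.
\smallskip

\dem We treat the case $i=0$, and show that the active cells of the union are $\ell_1,\ldots,\ell_m$. The general case then follows from Lemma~\ref{lem:toggle}, by removing the same cells $\ell_k$ on both sides.

Let $B\subseteq\La$ be a basis of $\Span\La$. For a cell $\ga$, let $E(\ga)\subseteq B$ be the set of cells occurring in its expansion, and let $E^+(\ga)=\{\be\in E(\ga):\be\succeq\ga\}$. Then $B$ is a tableau exactly when every $E^+(\ga)$ is nonempty. A cell $\be\in B$ is not active exactly when it has a \emph{witness}, that is, a cell $\ga\succ\be$ with $\be\in E(\ga)$. Call $U\subseteq B$ \emph{closed} if $E^+(\ga)\subseteq U$ implies $E(\ga)\subseteq U$ for every cell $\ga$.
\smallskip

\emph{Merging.} Take a partition and tableaux $B_k\in\mA_{0,1}(\La_k)$. Then $U_k=B_1\cup\cdots\cup B_k$ is a basis of $F_k$. Put $B=U_m$. For $\ga\in\La_k$ we have $E(\ga)\subseteq U_k$, and $E(\ga)\cap B_k$ is the set of cells in the expansion of $\ga$ within the block. So $E^+(\ga)$ meets $B_k$. It follows that $B$ is a tableau and that every $U_k$ is closed.

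The cell $\ell_k$ is active for $B$, since all larger cells lie in $F_{k-1}$. Every other cell of $B_k$ has a witness in $\La_k$. So the active cells of $B$ are $\ell_1\succ\cdots\succ\ell_m$.

Let $U$ be a closed set containing $\ell_1,\ldots,\ell_k$, and suppose that $U_k\setminus U$ has a largest element $\be$. Then $\be$ has a witness $\ga\in F_k$. We have $E^+(\ga)\subseteq U$ by the choice of $\be$, so $\be\in U$, which is absurd. Hence $U_k$ is the smallest closed set containing $\ell_1,\ldots,\ell_k$. It is therefore determined by $B$, and $\merge$ is injective.
\smallskip

\emph{Splitting.} Let $B\in\mA_{0,m}(\La)$ have active cells $\ell_1\succ\cdots\succ\ell_m$. Let $U_k$ be the smallest closed set containing $\ell_1,\ldots,\ell_k$, so that $U_0=\emptyset$, and put $F_k=\Span U_k$. One obtains $U_k$ from $\{\ell_1,\ldots,\ell_k\}$ by repeatedly adjoining a set $E(\ga)$ whose part $E^+(\ga)$ is already present. So every adjoined cell has a witness in $F_k$. In particular $\ell_{k+1}\notin U_k$.

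The largest element of $B\setminus U_k$ has no witness, since a witness $\ga$ would satisfy $E^+(\ga)\subseteq U_k$. This element is therefore $\ell_{k+1}$, and $U_m=B$.

Now let $\ga\notin F_{k-1}$. As $U_{k-1}$ is closed, some $\be\in E(\ga)\setminus U_{k-1}$ satisfies $\ga\preceq\be\preceq\ell_k$. This shows that the $F_k$ form a partition. Applied to $\ga\in\La_k$, it also shows that $B_k=U_k\setminus U_{k-1}$ is a tableau of $\La_k$. Each cell of $B_k$ other than $\ell_k$ has a witness in $F_k$, and this witness cannot lie in $F_{k-1}$. So $B_k\in\mA_{0,1}(\La_k)$, and $B$ is the merge of the $B_k$.
\findem

\begin{prop}
In type $A_n$, Theorem~\ref{th:decomp} is Nadeau's decomposition theorem.
\end{prop}

\dem Take a set partition $K_1,\ldots,K_m$ of $\{1,\ldots,n\}$, listed by decreasing maxima. The spaces $F_k=\Span\{e_0-e_a:a\in K_1\cup\cdots\cup K_k\}$ form a partition of the shape. The block $\La_k$ consists of the type $A$ shape on $\{0\}\cup K_k$, together with further cells, each proportional to a larger cell $(0,a)$. These further cells cannot be used, are never active, and impose no new condition. By Lemma~\ref{lem:activeA}, the packed tableaux of $\La_k$ are thus the Viennot tableaux labeled by $K_k$ with exactly one free row or column. These are Nadeau's packed tableaux, and our $\merge$ is his. Every $D(A)$ arises in this way, from the blocks of $A$. By injectivity no other partition of the shape contributes.
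\findem

\section{Enumeration}
\label{sect:enum}

\subsection{The number of tableaux}

For a tableau $T=\{\be_1\succ\cdots\succ\be_r\}$ put
\[
\zeta(T)=s_{\be_1}\cdots s_{\be_r}\in W.
\]
Two cells of $T$ that are not orthogonal span an irreducible subsystem, and one of them is its highest root. So $\zeta(T)$ does not depend on the admissible order. In type $A$ it is the zigzag map of \cite{CK}, up to inversion. The idea of multiplying the reflections of an NBC set is due to Barcelo and Goupil \cite{BG}.

Let $\Mov(w)$ be the image of $w-1$. We use three standard facts (\cite{Car}, \cite[Section 2.4]{Arm}). The space $\Mov(w)$ is spanned by roots. If $\be$ is a root in it, then $\Mov(w)=\mathbb{R}\be\oplus\Mov(s_\be w)$. If $w$ is a product of reflections in independent roots, then these roots span $\Mov(w)$.

\begin{thm}
\label{th:zeta}
The map $\zeta:\mA(R)\to W$ is a bijection, and $\Mov(\zeta(T))=\Span T$. If $m_1,\ldots,m_n$ are the exponents of $W$, then
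\begin{equation}
\label{eq:xy}
\sum_{T\in\mA(R)}x^{frow(T)}y^{fcol(T)}=\prod_{k=1}^n(x+y+m_k-1).
\end{equation}
\end{thm}

\dem By Lemma~\ref{lem:equiv}(3), a sequence of independent cells $\be_1,\ldots,\be_r$ lists a tableau in decreasing order if and only if each $\be_k$ is the largest cell in $\Span(\be_k,\ldots,\be_r)$. So if $\zeta(T)=w$, then $\be_1$ is the largest cell in $\Mov(w)$, $\be_2$ is the largest cell in $\Mov(s_{\be_1}w)$, and so on. Conversely, for any $w$ this procedure ends at the identity and produces such a sequence. Hence $\zeta$ is a bijection.

By Lemma~\ref{lem:toggle}, the left side of \eqref{eq:xy} is $f(x+y)$ for some polynomial $f$, and $f(x+1)=\sum_w x^{n-\dim\Mov(w)}$. This sum equals $\prod_k(x+m_k)$, by the formula of Shephard, Todd and Solomon \cite{Sol}.
\findem

Type $A_n$ gives the product $\prod_{k=0}^{n-1}(x+y+k)$ of \cite{CN,Nad}, and type $D_4$ gives $(x+y)(x+y+2)^2(x+y+4)$.

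\subsection{Symmetric tableaux}

\begin{prop}
Tableaux of type $C_n$ are in bijection with symmetric Viennot tableaux of length $2n$. The bijection sends the short roots of a tableau to the mirror pairs of cells holding arrows.
\end{prop}

\dem Use the labels $1<\cdots<n<\bar n<\cdots<\bar1$ and put $e_{\bar a}=-e_a$, so that the root $e_a-e_b$ stands for a cell $(a,b)$ and its mirror image. A parabolic subsystem has components of type $A$ on sets $K$ of labels with $K\cap\bar K=\emptyset$, and at most one component of type $C$. The highest root of the latter is $2e_m$, where $m$ is its least index. Cutting it off leaves type $A$ on a set $K\ni m$, possibly a singleton, and type $C$ on the remaining indices.

By Proposition~\ref{prop:cut}, a tableau therefore amounts to a partition of the labels into pairs of disjoint sets $K,\bar K$, with two more data for each pair. Say that $K$ contains the least label $m$ of the pair. The data are a tableau spanning type $A$ on $K$, and the choice of including $2e_m$ or not.

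By Lemmas~\ref{lem:toggle} and~\ref{lem:activeA}, the tableau on $K$ is the set of arrows of exactly two packed Viennot tableaux, one of each kind. Take the one with a free row if $2e_m$ is included, and the other one if not. Put its transpose on $\bar K$, and merge over all pairs. Transposition commutes with merging and exchanges the two kinds of packed tableaux, so each symmetric tableau is obtained exactly once.
\findem

This is one instance of a general relation between symmetry and change of type. Let $\sigma$ be an isometry permuting $\Delta$, let $W^\sigma$ be its centralizer in $W$, and let $\bar\be$ be the average of the $\sigma$-orbit of a root $\be$. For the usual foldings of $A_{2n-1}$, $D_{n+1}$, $E_6$ and $D_4$, these averages form a root system $\bar R$ of type $C_n$, $B_n$, $F_4$ and $G_2$ respectively, with Weyl group $W^\sigma$. Averaging preserves heights, its fibers are the orbits, and the long roots of $\bar R$ are the roots fixed by $\sigma$ \cite[Chapter 13]{Car2}.

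\begin{thm}
The number of $\sigma$-stable tableaux is $|W^\sigma|$. For the four foldings above, $T\mapsto\bar T$ is a bijection from the $\sigma$-stable tableaux of type $R$ to $\mA(\bar R)$.
\end{thm}

\dem Since $\zeta$ does not depend on the order, we have $\zeta(\sigma T)=\sigma\zeta(T)\sigma^{-1}$. This gives the first claim. The map $T\mapsto\bar T$ is injective, so by counting it suffices to show that $\bar T$ is a tableau. Let $U\subseteq T$ be $\sigma$-stable, and let $\bar U$ span an irreducible subsystem $\bar Q$ of $\bar R$ with highest root $\theta$. We must show that $\theta\in\bar U$.

If $\theta$ is long in $\bar R$, it is a cell of $R$ lying in $\Span U$. Were it not in $\bar U$, all cells of $U$ would have smaller height. This contradicts Lemma~\ref{lem:equiv}(3) for an order that refines height.

If $\theta$ is short, so are all roots of $\bar Q$. Conjugating $\bar Q$ by $W^\sigma$ to a standard subsystem, one reads off the four diagrams that the components of its preimage in $R$ are permuted transitively by $\sigma$, and that each maps isomorphically onto $\bar Q$. The part of $U$ in one such component spans it. So $U$ contains the highest root of that component, whose average is $\theta$.
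\findem

\subsection{Free cells}

In this subsection $T$ spans $R$. In type $A$ nothing is lost. Indeed, adding to $D(A)$ the cell $(0,n+1)$ and the cells $(i,n+1)$ for the free rows $i$ gives the arc diagram $Arc(A)$ of \cite[Section 4.3]{Nad}. By Proposition~\ref{prop:typeA} and \cite[Corollary 2.6]{Nad}, these diagrams are exactly the tableaux spanning $A_{n+1}$.

The \emph{support} of a cell is the set of simple roots that it involves. The Coxeter diagram is a forest, so a nonempty intersection of supports is connected. For a connected set $J\subseteq\Delta$ put $\theta_J=\theta(\cl J)$.

\begin{defi}[Free cell]
A \emph{free cell} of $T$ is a cell $\theta_J\notin T$, where $J\neq\emptyset$ is the intersection of the supports of one or more cells of $T$.
\end{defi}

For $T=Arc(A)$ these are the cells $(i,j)\notin T$ such that $T$ contains some $(i,j')$ with $j'>j$ and some $(i',j)$ with $i'<i$. They are precisely the free cells of $A$.

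A \emph{maximal nested set} is a family of $n$ connected subsets of $\Delta$, any two of which are either comparable, or disjoint and not adjacent. These families are the vertices of the graph associahedron of the Coxeter diagram \cite{CD}.

\begin{thm}
\label{th:free}
The spanning tableaux without free cells are the sets $\{\theta_J:J\in N\}$, where $N$ is a maximal nested set.
\end{thm}

\dem Let $N$ be a maximal nested set. If a subfamily gives cells spanning an irreducible subsystem, then it has a single maximal member $J$, and $\theta_J$ is the highest root of that subsystem. So $N$ gives a tableau with $n$ cells. Nonempty intersections of members of $N$ are members of $N$, so there is no free cell.

Conversely, let $T$ have no free cell. Then each of its cells is of the form $\theta_J$. Let $\theta_J,\theta_K\in T$ with $J$ and $K$ incomparable. Neither cell is below the other, so they are orthogonal by Lemma~\ref{lem:equiv}(2). Now $(\theta_J,\al)\geq0$ for $\al\in J$, while $(\theta_J,\al)\leq0$ for the other simple roots, strictly so for the neighbors of $J$. Hence if $J$ and $K$ are disjoint, they are not adjacent.

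Suppose that they meet. Then $K\setminus J$ contains a neighbor of $J$, so orthogonality forces $(\theta_J,\al)>0$ for some $\al\in J\cap K$. Thus $(\theta_J,\theta_{J\cap K})>0$, and likewise $(\theta_K,\theta_{J\cap K})>0$. The three cells $\theta_J,\theta_K,\theta_{J\cap K}$ lie in $T$ and span an irreducible subsystem. None of them is above the other two, which contradicts Lemma~\ref{lem:equiv}(2).
\findem

When the diagram is a path we obtain the Catalan numbers, as in \cite[Section 4.3]{Nad}.

\section{Alternative tableaux and descents}
\label{sect:perm}

We now extend $\Phi_N$, and in doing so recover the directions of the arrows. Two known ideas are combined here. One is to sort chambers by the projection of a generic point, see \cite{Kab,LP}. The other is to match an NBC basis with a chamber adjacent to its flag, see \cite{DT}.

\subsection{Some definitions}

Call $v\in V$ \emph{generic} if, for every independent set $I$ of roots, all coefficients are nonzero in the expansion
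\[
v=p+\sum_{\be\in I}a_\be\,\be,\qquad p\perp I.
\]
This excludes finitely many hyperplanes. It implies that $(\ga,p)\neq0$ for every root $\ga\notin\cl I$, as one sees by considering $I\cup\{\ga\}$. Fix a generic $v$ in the open fundamental chamber, and let $C$ be the closure of this chamber.

For a tableau $T=\{\be_1\succ\cdots\succ\be_r\}$, there is a unique way to write
\begin{equation}
\label{eq:v}
v=p-\sum_{k=1}^r t_k\eta_k,\qquad p\perp T,\quad \eta_k=\pm\be_k,\quad t_k>0.
\end{equation}
Let $\Pi(T)$ consist of the roots $\ga$ with $(\ga,p)>0$, and of the roots of $\cl T$ whose first nonzero coordinate in the basis $\eta_1,\ldots,\eta_r$ is positive. These are the positive roots for a lexicographic order, so they form a positive system.

\begin{defi}[The function $\Phi_v$]
We let $\Phi_v(T)$ be the element $w\in W$ such that $wR^+=\Pi(T)$.
\end{defi}

The cells of $T$ in the expansion of a root span an irreducible subsystem, and the first of them is its highest root. So $\Phi_v$ does not depend on the admissible order. Put $V_k=\Span(\be_k,\ldots,\be_r)$ and $V_{r+1}=0$.

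\begin{lemma}
\label{lem:crit}
We have $\Phi_v(T)=w$ if and only if $p\in wC$, each $\eta_k$ lies in $wR^+$, and each $V_k$ is spanned by a subset $J_k$ of $w\Delta$.
\end{lemma}

\dem If a linear form is nonnegative on a positive system, the roots in its kernel are combinations of the simple roots in its kernel. Apply this first to $p$, and then to the coordinate of $\eta_k$ on $V_k$ for $k=1,2,\ldots$ in turn. This shows that the conditions are necessary.

Conversely, assume them, and let $\ga\in wR^+$. If $\ga\notin V_1$, then $(\ga,p)>0$. If $\ga\in V_k\setminus V_{k+1}$, then $\ga$ and $\eta_k$ both have a positive coefficient on the element of $J_k\setminus J_{k+1}$, so the $\eta_k$-coordinate of $\ga$ is positive. Thus $wR^+\subseteq\Pi(T)$, and equality follows.
\findem

\begin{defi}[Arrows]
Let $\de_k$ be the element of $J_k\setminus J_{k+1}$. The cell $\be_k$ holds an \emph{up arrow} if $\de_k$ is a negative root, and a \emph{left arrow} otherwise. The number of up arrows is $up(T)$.
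\end{defi}

\subsection{Bijection with the group}

\begin{thm}
\label{th:phi}
The function $\Phi_v:\mA(R)\to W$ is a bijection. If $w=\Phi_v(T)$, then:
\begin{enumerate}
\item $frow(T)$ is the dimension of the smallest face of $wC$ containing the point of $wC$ nearest to $v$;
\item $up(T)$ is the number of descents of $w$;
\item for each component $Q$ of $\cl T$, the arrows of $T$ in $Q$ are those of the tableau $T\cap Q$ of type $Q$, computed with the orthogonal projection of $v$ on $\Span Q$.
\end{enumerate}
\end{thm}

\dem Fix $w$. The point $p$ of $wC$ nearest to $v$ is the unique $p\in wC$ such that $u_1=p-v$ lies in $\cone(w\Delta)$ and is orthogonal to $p$. By Lemma~\ref{lem:crit}, any preimage $T$ of $w$ has this $p$ in \eqref{eq:v}, and has $J_1=\{\de\in w\Delta:(\de,p)=0\}$. Define $J_1$ by this formula and put $r=|J_1|$. Then $u_1\in\cone(J_1)$, and all its coordinates on $J_1$ are positive by genericity.

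Suppose that we have constructed $J_k$, and a vector $u_k$ with positive coordinates on $J_k$. Let $\be_k$ be the largest cell in $\Span J_k$. Let $\eta_k=\pm\be_k$ lie in $wR^+$, hence in $\cone(J_k)$. Let $t_k>0$ be maximal such that
\[
u_{k+1}=u_k-t_k\eta_k\in\cone(J_k).
\]
Some $\de_k\in J_k$ has coordinate zero in $u_{k+1}$ and positive in $\eta_k$. Put $J_{k+1}=J_k\setminus\{\de_k\}$. Genericity, applied to the basis $\{\eta_1,\ldots,\eta_k\}\cup J_{k+1}$ of $\Span J_1$, shows that $u_{k+1}$ has positive coordinates on $J_{k+1}$. In particular $\de_k$ is unique.

After $r$ steps we reach $u_{r+1}=0$, so \eqref{eq:v} holds. The $\be_k$ are independent, and each is the largest cell in $\Span(\be_k,\ldots,\be_r)=\Span J_k$. So they form a tableau, which is mapped to $w$ by Lemma~\ref{lem:crit}.

Every step is forced. Indeed, in any preimage $\be_k$ is the largest cell of $V_k$, the sign of $\eta_k$ is given by Lemma~\ref{lem:crit}, and $\sum_{l>k}t_l\eta_l$ lies in the facet $\cone(J_{k+1})$ of $\cone(J_k)$, which does not contain $\eta_k$. This proves bijectivity, and also (1), since $frow(T)=n-r$.

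The descents of $w$ correspond to the negative roots in $w\Delta$. Let $\de\in w\Delta\setminus J_1$. Distinct simple roots have nonpositive inner product, so
\[
(\de,v)=(\de,p)-(\de,u_1)>0,
\]
and $\de$ is a positive root. The negative roots of $w\Delta$ are therefore among the $\de_k$, which gives (2).

Finally, the components of $\cl T$ are orthogonal. So the signs in \eqref{eq:v} of the cells of $T\cap Q$, and with them $\Pi(T)\cap Q$, depend only on $T\cap Q$ and on the projection of $v$. This projection is generic and dominant for $Q$. For $\be_k\in Q$, the root $\de_k$ is the simple root of $\Pi(T)\cap Q$ whose expansion begins with $\be_k$. This gives (3).
\findem

Let $E_Q(u)$ be the Eulerian polynomial of the Coxeter group of $Q$, and let $\mu$ be the M\"obius function of the lattice of parabolic subsystems.

\begin{cor}
For every choice of $v$ we have
\[
\sum_{T\in\mA(R)}x^{frow(T)}u^{up(T)}=\sum_{Q'\subseteq Q}\mu(Q',Q)\,E_{Q'}(u)\,x^{n-\operatorname{rank}Q}.
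\]
\end{cor}

\dem Let $P_Q(u)$ count the tableaux spanning $Q$ by up arrows. Theorem~\ref{th:phi}, applied to $Q$, gives $E_Q=\sum_{Q'\subseteq Q}P_{Q'}$. M\"obius inversion concludes the proof.
\findem

The $P_Q$ are thus the primitive Eulerian polynomials of Bastidas, Hohlweg and Saliola \cite{BHS}, who interpret them by descents of the chambers in a half-space.

\subsection{Comparison with $\Phi_N$}

In terms of the forest $D(A)$, the word $\Phi_N(A)$ of \cite[Section 5.2]{Nad} is obtained as follows. Root each tree at its smallest vertex, and order the children of each vertex from the farthest to the nearest. Then read the trees in postorder, by increasing roots. For a word $w$, the root $e_a-e_b$ lies in $wR^+$ when $a$ precedes $b$.

\begin{prop}
Let $v=(1,\varepsilon,\ldots,\varepsilon^n)$, taken modulo constant vectors, with $\varepsilon>0$ small. Then $\Phi_v(D(A))=\Phi_N(A)$. The arrows of $D(A)$ are those of $A$, together with up arrows in row $0$.
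\end{prop}

\dem For a tree on a vertex set $K$ with smallest vertex $m$, the projection of $\varepsilon^{-m}v$ on the span of its edges is close to $\frac1{|K|}\sum_{a\in K}(e_m-e_a)$. This vector has a positive coefficient on every $e_{\rm parent}-e_{\rm child}$. So $v$ is generic, and $\eta_k=e_{\rm child}-e_{\rm parent}$.

We check the conditions of Lemma~\ref{lem:crit} for $w=\Phi_N(A)$. Children precede their parents, so $\eta_k\in wR^+$. On each tree $p$ equals the mean of $v$, so $p$ decreases weakly along $w$.

Now delete $\be_1,\be_2,\ldots$ in turn. We claim that at each stage every tree is rooted at its smallest or its largest vertex, and that its postorder word is a factor of $w$. Indeed, the next cell to be deleted is the largest of its tree. It joins the two extreme vertices, which are the root and its first child $c$. Its deletion leaves two trees rooted at extreme vertices, and cuts the factor just after $c$. This proves the claim, and with it the last condition of the lemma.

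At this step $\de_k=e_c-e_d$, where $d$ is the letter following $c$. Since $c$ is extreme in a tree containing $d$, this root is negative exactly when $c$ is the larger end of $\be_k$, that is, when $c$ is a column. Every column has a parent, and the edge to its parent is deleted before its other edges. So the up arrows are the top cells of the columns, as in the proof of Proposition~\ref{prop:typeA}.
\findem

Two points of the type $A$ theory are not extended here. We have no formula for the joint distribution of all three statistics $frow$, $fcol$ and $up$. Also, the numbers given by Theorem~\ref{th:free} are in general not the positive Coxeter--Catalan numbers: type $D_4$ gives $16$ rather than $20$. We do not know whether another extension of the free cells leads to those numbers.

\end{document}
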